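\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\R{\mathbb{R}}\def\K{\mathbb{K}}
\def\X{\mathbb{X}}\def\Y{\mathbb{Y}}\def\Z{\mathbb{Z}}
\def\Bc{\mathcal{B}}\def\Cc{\mathcal{C}}\def\Dc{\mathcal{D}}\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}\def\Kc{\mathcal{K}}\def\Lc{\mathcal{L}}\def\Pc{\mathcal{P}}
\def\Wc{\mathcal{W}}\def\Zc{\mathcal{Z}}
\newcommand{\AW}{\mathcal{AW}}\newcommand{\CW}{\mathcal{CW}}
\newcommand{\Pf}{\mathcal{P}_{\mathrm f}}
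\newcommand{\Bbc}{B^{\mathrm{bc}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\acc}{acc}\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sat}{sat}\DeclareMathOperator{\supp}{supp}

\title{Adapted barycenters: sampling, approximation and hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of approximating the quadratic adapted Wasserstein barycenter of many scenario trees with $T$ periods. Fix $T$, a dimension $d\ge3$, and any approximation ratio strictly between $1$ and $2$. If the trees have branching number $b$, then $\Theta((\log b)^T)$ randomly sampled trees are necessary and sufficient. For inputs of length $n$, we give an algorithm with running time $n^{O((\log n)^{T-1})}$, and we show that the exponent $T-1$ is optimal under the exponential time hypothesis. In particular, from two periods on, polynomial time cannot improve on the factor $2$ obtained by selecting one of the inputs. For real-valued processes the same holds with one period less in the exponents. Causal barycenters behave differently: they admit a polynomial-time approximation scheme for every fixed horizon, which also produces equilibria for dynamic matching.
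\end{abstract}

\section{Introduction}

Suppose that $N$ experts model the same uncertain quantity by $N$ stochastic processes, and that one consensus model is to be formed from them. Acciaio, Kr\v{s}ek and Pammer \cite{AKP} proposed to take a barycenter with respect to causal or bicausal transport. They proved existence and duality, reformulated the bicausal problem as a multicausal transport problem, and linked the causal problem to dynamic matching. Multicausal transport can be solved by backward induction, but each step is a transport problem with $N$ marginals, whose size is exponential in $N$. This leaves two basic questions. Can the consensus model be computed, at least approximately? And how many of the experts have to be consulted?

\medskip For one period, the computational question is well understood. The barycenters of Agueh and Carlier \cite{AC} are NP-hard to compute in high dimension, but computable in polynomial time in any fixed dimension, as shown by Altschuler and Boix-Adser\`a \cite{AB1,AB2}. In arbitrary dimension, Borgwardt \cite{Bo} and von Lindheim \cite{vL} obtained $2$-approximations, and Wang and Xie \cite{WX} obtained a polynomial-time approximation scheme. For subsampling the inputs, Izzo, Silwal and Zhou \cite{ISZ} and Braverman et al.\ \cite{Br} constructed coresets of size polynomial in the number of atoms. For several periods, Gunasingam, Mattesini, Wiesel and Wong \cite{GMWW} treated Gaussian inputs, and a dynamic programming method for scenario trees was proposed in \cite{Lazy}. We are not aware of earlier approximation schemes for many trees, or of lower bounds beyond those inherited from one period.

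\medskip We answer both questions for the quadratic cost. The inputs are scenario trees with $T$ periods and values in $\R^d$. We write $b$ for their branching number and $n$ for the length of the input.

\medskip\noindent{\bf Upper bounds for bicausal barycenters}

\smallskip\noindent For every $\eps>0$, a consensus model whose expected cost is within a factor $1+\eps$ of the optimum can be built from
\[ O_{T,\eps}\big((\log b)^T\big) \]
randomly chosen experts. The bound does not depend on $N$, on $d$, or on the range of the processes. The construction also gives a deterministic $(1+\eps)$-approximation in time $n^{O_{T,\eps}((\log n)^{T-1})}$; see Theorem~\ref{thm:upper}. For $T=1$ this is polynomial, as in \cite{WX}. The proof is a backward induction in which every period costs one logarithm. It combines the sampling of centroids of Inaba, Katoh and Imai \cite{IKI} with multiplicative weights \cite{AHK}, used for fixed-support barycenters by Dvinskikh \cite{Dv}. To obtain a relative error, we run multiplicative weights on the transport \emph{costs} from a reference measure, rather than on the masses. The scale of these costs is found by sampling, in the spirit of Kumar, Sabharwal and Sen \cite{KSS}.

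\medskip\noindent{\bf Lower bounds for bicausal barycenters}

\smallskip\noindent None of these logarithms can be removed, even if one only asks for a ratio below $2$. For $d\geq3$, every such rule needs $\Omega((\log b)^T)$ experts; see Theorem~\ref{thm:samples}. This statement is unconditional. Under the exponential time hypothesis, every such algorithm needs time
\[ n^{(\log n)^{T-1-o(1)}}; \]
see Theorem~\ref{thm:time}. The ratio $2$ itself is achieved by selecting the best expert. Thus, in $\R^3$, the problem is exactly solvable in polynomial time for one period, whereas for two periods no polynomial-time algorithm has a better guarantee than this trivial one. For $d=1$, all upper and lower bounds hold with $T-1$ in place of $T$, and the hard inputs are Markov martingales in their own filtration.

\medskip The proof shows that a bicausal coupling can play an interactive game, one round per period. It uses the device of Andoni, Naor and Neiman \cite{ANN}, in which an extra atom travels almost for free through a fine background of other atoms. The new point is an inequality for \emph{all} multicausal couplings which passes from one period to the next without loss. The game is a variant of the sum-check protocol \cite{LFKN}; related protocols appear in \cite{CCMTV}. Quasi-polynomial lower bounds were derived from the exponential time hypothesis for free games and Nash equilibria in \cite{AIM,Ru}.

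\medskip\noindent{\bf Causal barycenters and dynamic matching}

\smallskip\noindent It was observed in \cite{AKP} that the multimarginal reformulation fails for causal barycenters. Nevertheless, they are the easier ones to approximate. Theorem~\ref{thm:causal} gives a $(1+\eps)$-approximation in time $n^{O(T/\eps)}$ by a single linear program, whose dual variables are equilibrium wages. Hence the superpolynomial cost of the bicausal problem comes from having to agree on a filtration.

\medskip Section~\ref{sec:setting} fixes the notation. Sections~\ref{sec:upper} and~\ref{sec:lower} contain the upper and lower bounds for bicausal barycenters. Section~\ref{sec:causal} treats causal barycenters and matching. Two technical lemmata are proved in the appendix.

\section{Setting and preliminaries}\label{sec:setting}

We write $[N]=\{1,\dots,N\}$, $x_{1:N}=(x_1,\dots,x_N)$ and $\log=\log_2$. \emph{Weights} are non-negative numbers $\lambda_{1:N}$ with sum one, and $\lambda(I)\coloneqq\sum_{i\in I}\lambda_i$. For a metric space $(Z,D)$, the set $\Pf(Z)$ of finitely supported probability measures carries the quadratic Wasserstein distance $\Wc$. On products, squared distances are added.

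\medskip We consider filtered processes with $T$ periods and values in $\R^d$, as in \cite{BBP,AKP}. A coupling of $\X$ and $\Y$ is \emph{causal} if, for every $t$, the $\sigma$-algebras $\Fc^\X_T$ and $\Fc^\Y_t$ are conditionally independent given $\Fc^\X_t$. It is \emph{bicausal} if this also holds with $\X$ and $\Y$ interchanged. The infimum of $\E\sum_t|X_t-Y_t|^2$ over these couplings is denoted by $\CW^2(\X,\Y)$ and $\AW^2(\X,\Y)$, respectively. The barycenter problems are
\[ \Bbc(\lambda)\coloneqq\inf_{\Y}\sum_{i=1}^N\lambda_i\AW^2(\X^i,\Y),\qquad B^{\rm c}(\lambda)\coloneqq\inf_{\Y}\sum_{i=1}^N\lambda_i\CW^2(\X^i,\Y), \]
where $\Y$ ranges over all filtered processes.

\medskip The inputs $\X^i$ are \emph{scenario trees}. These are finite rooted trees of depth $T$, with transition probabilities on the edges and a point of $\R^d$ at every node other than the root. The filtration reveals the current node. The \emph{branching number} is the maximal number of children of a node. Set
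\[ \Zc_T\coloneqq\R^d,\qquad \Zc_t\coloneqq\R^d\times\Pf(\Zc_{t+1})\quad(1\le t<T),\qquad \Zc_0\coloneqq\Pf(\Zc_1), \]
and denote all the resulting metrics by $D$. A node of depth $t$, together with its subtree, defines an element of $\Zc_t$. We call the $\R^d$-component its \emph{position}. Trees define elements of $\Zc_0$, and $D=\AW$ on $\Zc_0$; see \cite{PP} and \cite[Theorem 3.10]{BBP}. Squared distances between trees are values of linear programs of polynomial size \cite{PP}. We write $\Zc_t^b$ for the elements of $\Zc_t$ with branching number at most $b$.

\medskip For points $v_{1:N}$ of a metric space, let $V_\lambda(v_{1:N})\coloneqq\inf_y\sum_i\lambda_iD^2(v_i,y)$. This quantity is additive on products, and
\begin{align}
V_\lambda(x_{1:N})&=\frac12\sum_{i,j}\lambda_i\lambda_j|x_i-x_j|^2 &&\text{on }\R^d,\label{eq:var}\\
V_\lambda(\kappa_{1:N})&=\min_{\pi}\E_\pi\big[V_\lambda(v_{1:N})\big] &&\text{on }\Pf(\Zc_t),\label{eq:mot}
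\end{align}
where $\pi$ ranges over the couplings of $\kappa_1,\dots,\kappa_N$. The second identity is the usual gluing argument \cite{AC,CE}. By backward induction, the infimum defining $V_\lambda$ is attained in every $\Zc_t$. The recursion \eqref{eq:mot} is the dynamic programming principle for multicausal transport. Therefore, by \cite[Theorem 3.2 and Lemma 4.16]{AKP},
\[ \Bbc(\lambda)=V_\lambda(\X^{1:N})=\min_{\pi\text{ multicausal}}\E_\pi\Big[\sum_{t=1}^TV_\lambda(X_t^{1:N})\Big]. \]
All our bounds for $\Bbc$ are thus also bounds for this multicausal transport problem.

\medskip In statements about running time, all data are rational and $n$ is their total bit length. An \emph{$\alpha$-approximation} is a tree whose cost is at most $\alpha$ times the optimal value. An \emph{$\alpha$-estimate} is a number between the optimal value and $\alpha$ times this value. The cost of an $\alpha$-approximation is an $\alpha$-estimate, and it can be evaluated in time polynomial in $n$ and in the size of the tree.

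\begin{remark}\label{rem:two}
The best of the inputs is a $2$-approximation. Indeed, the two-dimensional marginals of a multicausal coupling are bicausal, so \eqref{eq:var} gives $\sum_j\lambda_j\sum_i\lambda_i\AW^2(\X^i,\X^j)\le2\Bbc(\lambda)$.
\end{remark}

\begin{definition}
A \emph{$(k,\alpha)$-rule} on $\Zc_t^b$ is a map $\Psi:(\Zc_t^b)^k\to\Zc_t$ such that, for all $m\in\Pf(\Zc_t^b)$ and $y\in\Zc_t$,
\[ \E\big[D^2(u,\Psi(u_{1:k}))\big]\le\alpha\,\E\big[D^2(u,y)\big], \]
where $u,u_1,\dots,u_k$ are independent with law $m$.
\end{definition}

For $t=0$ and $m=\sum_i\lambda_i\delta_{\X^i}$, such a rule consults $k$ random experts and returns a model whose expected cost, for the whole population, is at most $\alpha\Bbc(\lambda)$. Finally, we define the \emph{effective horizon}
\[ H\coloneqq T\quad\text{if }d\ge2,\qquad H\coloneqq T-1\quad\text{if }d=1. \]
In both cases $\Zc_H$ is isometric to a convex subset of a Hilbert space. For $d=1$, this is seen by identifying measures on $\R$ with their quantile functions.

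\section{Bicausal barycenters: upper bounds}\label{sec:upper}

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ with the following property. Let $\eps\in(0,1)$ and $A\coloneqq(CT/\eps)^{9T}$.
\begin{enumerate}[label=(\roman*)]
\item For every $b\ge2$ there is a $(k,1+\eps)$-rule on $\Zc_0^b$ with $k\le A(\log b)^H$.
\item If $H\ge1$, a $(1+\eps)$-approximation for $\Bbc(\lambda)$ can be computed deterministically in time $n^{A(\log n)^{H-1}}$. The number $N$ and the dimension $d$ are part of the input.
\end{enumerate}
\end{theorem}

The induction starts from the following fact \cite{IKI}. If $u,u_1,\dots,u_k$ are i.i.d.\ in a Hilbert space and $\bar u$ is the mean of $u_{1:k}$, then, for every point $y$,
\begin{equation}\label{eq:mean}
\E|u-\bar u|^2=\Big(1+\frac1k\Big)\E|u-\E u|^2\le\Big(1+\frac1k\Big)\E|u-y|^2.
\end{equation}
The inductive step first finds a support for the barycenter and then finds the masses.

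\subsection{Choice of the support}

\begin{lemma}\label{lem:support}
Let $\Psi$ be a $(k,\alpha)$-rule on $\Zc_t^b$. Let $m$ be a finitely supported law on $\Pf(\Zc_t^b)$, let $\kappa_1,\dots,\kappa_k$ be independent with law $m$, and set
\[ S\coloneqq\{\Psi(v_{1:k})\mid v_j\in\supp\kappa_j,\ j\in[k]\}. \]
Then, for every $\nu\in\Pf(\Zc_t)$,
\[ \E\Big[\min_{\nu'\in\Pf(S)}\int\Wc^2(\kappa,\nu')\,m(\mathrm d\kappa)\Big]\le\alpha\int\Wc^2(\kappa,\nu)\,m(\mathrm d\kappa). \]
\end{lemma}

\begin{proof}
Fix an optimal plan between $\nu$ and every measure in the support of $m$. Let $Y\sim\nu$ and $\kappa_0\sim m$ be independent of each other and of $\kappa_{1:k}$. Given these variables, draw $v_0,\dots,v_k$ independently, with $v_j$ distributed according to the plan between $\nu$ and $\kappa_j$, conditioned on $Y$. Given $Y$ alone, the variables $v_0,\dots,v_k$ are i.i.d. Hence
\[ \E\big[D^2(v_0,\Psi(v_{1:k}))\big]\le\alpha\,\E\big[D^2(v_0,Y)\big]=\alpha\int\Wc^2(\kappa,\nu)\,m(\mathrm d\kappa). \]
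Now condition on $\kappa_0,\dots,\kappa_k$ instead. Then $v_0$ has law $\kappa_0$, and $\Psi(v_{1:k})$ has a law $\nu'\in\Pf(S)$ which depends only on $\kappa_{1:k}$. So the left-hand side is at least $\E[\Wc^2(\kappa_0,\nu')]$. Since $\kappa_0$ is independent of $\nu'$, the claim follows.
\end{proof}

\subsection{Choice of the masses}

\begin{lemma}\label{lem:masses}
Let $S$ be a finite subset of a metric space $(Z,D)$, let $1/\eps$ be a positive integer, and set
\[ h\coloneqq\eps^{-2},\qquad k\coloneqq\big\lceil2^{16}\eps^{-8}\ln\big(b(|S|+b)+1\big)\big\rceil. \]
There is a deterministic procedure which maps $1+h+k$ measures on $Z$, each with at most $b$ atoms, to a measure $\hat\nu\in\Pf(Z)$, and which has the following property. If these measures are drawn independently from a finitely supported law $m$, then, for every $\nu\in\Pf(S)$,
\[ \E\int\Wc^2(\kappa,\hat\nu)\,m(\mathrm d\kappa)\le(1+9\eps)\int\Wc^2(\kappa,\nu)\,m(\mathrm d\kappa). \]
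The running time is polynomial in $k$, $|S|$ and the bit length of the masses and squared distances involved.
\end{lemma}

\begin{proof}
Write $G(\mu)\coloneqq\int\Wc^2(\kappa,\mu)\,m(\mathrm d\kappa)$, and fix $\nu\in\Pf(S)$. We use the inequality $(a+a')^2\le(1+\eps)a^2+(1+1/\eps)a'^2$ without further mention.

\medskip\noindent\emph{Step 1: the scale.} Use the first samples $\kappa_0,\dots,\kappa_h$ to define
\[ R\coloneqq4\sum_{j=1}^h\Wc^2(\kappa_0,\kappa_j),\qquad\Ec\coloneqq\supp\kappa_0\times(S\cup\supp\kappa_0). \]
Let $\Kc$ be the set of probability measures $\pi$ on $\Ec$ with first marginal $\kappa_0$ and $\int D^2\,\mathrm d\pi\le R$. Denote the second marginal of $\pi$ by $\nu_\pi$. We claim that
\begin{equation}\label{eq:scale}
\E R\le16h\,G(\nu),\qquad\E\min_{\pi\in\Kc}G(\nu_\pi)\le(1+3\eps)G(\nu).
\end{equation}
The first bound is the triangle inequality. For the second, set $r\coloneqq\Wc(\kappa_0,\nu)$, so that $\E r^2=G(\nu)$, and let $p\coloneqq m\{\kappa\mid\Wc(\kappa,\kappa_0)\ge r/2\}$. A measure $\kappa$ outside this set is closer to $\kappa_0$ than to $\nu$. Therefore
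\[ G(\kappa_0)\le(1+\eps)G(\nu)+2pr^2/\eps. \]
The measure $\kappa_0$ is always of the form $\nu_\pi$ with $\pi\in\Kc$, and so is $\nu$ if $R\ge r^2$. Given $\kappa_0$, the event $R<r^2$ has probability at most $(1-p)^h$. Since $p(1-p)^h\le1/h=\eps^2$, the conditional expectation of the minimum is at most $(1+\eps)G(\nu)+2\eps r^2$. This proves \eqref{eq:scale}.

If $R=0$, we return $\kappa_0$, which then attains the minimum. From now on we condition on $\kappa_0,\dots,\kappa_h$ and assume that $R>0$.

\medskip\noindent\emph{Step 2: a Lipschitz surrogate.} Define $\Gamma\pi\in\R^\Ec$ by $(\Gamma\pi)(x,y)\coloneqq\pi(x,y)D^2(x,y)/R$. For $\pi\in\Kc$, this vector is non-negative with sum at most one. For $\pi,\pi'\in\Kc$ we have
\begin{equation}\label{eq:lip}
\Wc^2(\nu_\pi,\nu_{\pi'})\le2R\,\|\Gamma\pi-\Gamma\pi'\|_1.
\end{equation}
To see this, fix $x$ and leave the common mass $(\pi\wedge\pi')(x,\cdot)$ in place. The remainders $(\pi-\pi')^+(x,\cdot)$ and $(\pi'-\pi)^+(x,\cdot)$ have equal mass. Couple them arbitrarily, and use $D^2(y,y')\le2D^2(x,y)+2D^2(x,y')$.

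Put $M\coloneqq4R/\eps$ and
\[ g_\kappa(z)\coloneqq\min_{\pi\in\Kc}\big\{\Wc^2(\kappa,\nu_\pi)+M\|z-\Gamma\pi\|_1\big\},\qquad z\in\R^\Ec. \]
This function is convex and $M$-Lipschitz for $\|\cdot\|_1$, and $g_\kappa(\Gamma\pi)\le\Wc^2(\kappa,\nu_\pi)$ for $\pi\in\Kc$. Let $\pi(z)\in\Kc$ minimize $\|z-\Gamma\pi\|_1$. Then $\|\Gamma\pi(z)-\Gamma\pi\|_1\le2\|z-\Gamma\pi\|_1$ for every $\pi\in\Kc$. By \eqref{eq:lip},
\[ \Wc^2(\kappa,\nu_{\pi(z)})\le(1+\eps)\Wc^2(\kappa,\nu_\pi)+(1+1/\eps)\,4R\,\|z-\Gamma\pi\|_1. \]
Minimizing over $\pi$ and integrating, we obtain
\begin{equation}\label{eq:round}
G(\nu_{\pi(z)})\le(1+\eps)g(z),\qquad\text{where }g\coloneqq\int g_\kappa\,m(\mathrm d\kappa).
\end{equation}

\noindent\emph{Step 3: multiplicative weights.} Let $\theta\coloneqq\eps^4/256$, and denote the remaining samples by $\kappa'_1,\dots,\kappa'_k$. Give weight one to every element of $\Ec$ and to one extra element. In round $j$, let $z_j$ be the restriction to $\Ec$ of the normalized weights. Take a subgradient $\xi_j$ of $g_{\kappa'_j}$ at $z_j$. Round the coordinates of $\xi_j/M$ towards zero to multiples of $\theta$, obtaining $\zeta_j\in[-1,1]^\Ec$. Then multiply the weight of each $e\in\Ec$ by $1-\theta\zeta_j(e)$.

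By \cite[Theorem 2.1]{AHK}, every $z\ge0$ with $\|z\|_1\le1$ satisfies
\[ \frac1k\sum_{j=1}^k\langle\zeta_j,z_j-z\rangle\le\theta+\frac{\ln(|\Ec|+1)}{\theta k}\le2\theta. \]
Accounting for the rounding, the average of $g_{\kappa'_j}(z_j)-g_{\kappa'_j}(z)$ is at most $4\theta M=\eps^3R/16$. Let $\bar z$ be the mean of $z_{1:k}$, and return $\hat\nu\coloneqq\nu_{\pi(\bar z)}$. Since $z_j$ is independent of $\kappa_j'$ and $g$ is convex, the conditional expectation of $g(\bar z)$ is at most $\min_{\pi\in\Kc}G(\nu_\pi)+\eps^3R/16$. With \eqref{eq:round} and \eqref{eq:scale}, this gives
\[ \E\,G(\hat\nu)\le(1+\eps)(1+4\eps)G(\nu)\le(1+9\eps)G(\nu). \]

Finally, $g_\kappa(z)$ is the value of a linear program in which $z$ enters only the right-hand side, so a dual solution provides a subgradient. The plan $\pi(\bar z)$ also solves a linear program. Thanks to the rounding, the weights have $O(k\log(1/\theta))$ bits.
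\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\eps'\coloneqq1/\lceil36T/\eps\rceil$. Below, $C$ denotes absolute constants. We construct $(k_t,\alpha_t)$-rules $\Psi_t$ on $\Zc_t^b$ for $t=H,\dots,0$. By \eqref{eq:mean}, the sample mean is a rule on $\Zc_H^b$ with $k_H=1/\eps'$ and $\alpha_H=1+\eps'$.

Given $\Psi_{t+1}$, define $\Psi_t$ as follows. Use the transition measures of the first $k_{t+1}$ samples to form the set $S$ of Lemma~\ref{lem:support}, so that $|S|\le b^{k_{t+1}}$. Apply Lemma~\ref{lem:masses}, with accuracy $\eps'$, to $S$ and to the transition measures of fresh samples. This gives the transition measure of the output. If $t\ge1$, take the mean of all sampled positions as its position. The two lemmata and \eqref{eq:mean} show that $\Psi_t$ is a rule with
\[ \alpha_t=(1+9\eps')\alpha_{t+1},\qquad k_t\le C\eps'^{-8}k_{t+1}\log b. \]
Hence $\alpha_t\le e^{18T\eps'}\le1+\eps$ and $k_t\le\eps'^{-1}(C\eps'^{-8}\log b)^{H-t}$. Taking $t=0$ proves (i).

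\medskip For (ii), take $b=n$. Let $\bar S$ consist of all points $\Psi_1(v_{1:k_1})$, where $v_1,\dots,v_{k_1}$ are arbitrary nodes of depth one of the input trees. Then $|\bar S|\le n^{k_1}$, and $\bar S$ contains every realization of the set $S$ of Lemma~\ref{lem:support} for $m=\sum_i\lambda_i\delta_{\X^i}$. Thus
\[ \min_{\nu\in\Pf(\bar S)}\sum_i\lambda_i\Wc^2(\X^i,\nu)\le(1+\eps)\Bbc(\lambda). \]
The left-hand side is a linear program, and we output its solution.

Let $\tau_t$ bound the time needed to evaluate $\Psi_t$ on subtrees of the input, and hence also the size of the result. We may take $\tau_H\le(nk_H)^C$ and $\tau_t\le(n^{k_{t+1}}k_t\tau_{t+1})^C$. Consequently $\log\tau_1\le C^Tk_1\log n$. The total time is polynomial in $n^{k_1}\tau_1$, which gives (ii).
\end{proof}

\section{Bicausal barycenters: lower bounds}\label{sec:lower}

We use the \emph{exponential time hypothesis} (ETH) in the following form, which follows from the usual one by \cite{IPZ}: 3SAT with $m$ clauses cannot be decided in time $2^{o(m)}$.

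\begin{theorem}\label{thm:samples}
Fix $d\ne2$, $T$ with $H\ge1$, and $\alpha<2$. There is $c>0$ such that, for all sufficiently large $b$, every $(k,\alpha)$-rule on $\Zc_0^b$ satisfies $k\ge c(\log b)^H$. This remains true for randomized rules.
\end{theorem}

\begin{theorem}\label{thm:time}
Assume {\rm ETH}. Fix $d\ne2$, $T$ with $H\ge2$, $\alpha<2$ and $\beta\in(0,1)$. No algorithm computes an $\alpha$-estimate or an $\alpha$-approximation for $\Bbc(\lambda)$ in time $n^{(\log n)^{H-1-\beta}}$, even for equal weights. For $d=1$, this holds even if every input is a Markov martingale which generates its own filtration.
\end{theorem}

\begin{remark}
{\rm(1)} Together with Theorem~\ref{thm:upper}, these results determine the power of the logarithm for every ratio in $(1,2)$. By Remark~\ref{rem:two}, the restriction $\alpha<2$ is necessary in Theorem~\ref{thm:time}.

{\rm(2)} If $T$ is part of the input, {\rm ETH} excludes every quasi-polynomial algorithm with a ratio below $2$.

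{\rm(3)} Two questions are left open. For $d=2$, we only know that the optimal powers lie between those for $d=1$ and $d=3$. Moreover, in our hard instances $\Bbc$ is polynomially small compared with the squared diameter. We therefore obtain no lower bound for an additive error equal to a constant fraction of the squared diameter.
\end{remark}

Until Section~\ref{sec:proofs} we take $d=3$. The word `polynomial' allows constants and degrees which depend on $T$ and on the accuracy $\delta$.

\subsection{Games and their realizations}

A \emph{game} consists of a finite set $\Cc$ of \emph{claims}, a finite set $\Bc$ of \emph{witnesses}, and a function $\acc:\Cc\times\Bc\to[0,1]$. Given weights $\lambda_{1:N}$, claims $c_{1:N}$ and $J\subseteq[N]$, set
\[ \val(J)\coloneqq\max_{w\in\Bc}\sum_{i\in J}\lambda_i\acc(c_i,w),\qquad\Delta_c(J)\coloneqq\sum_{i\in J}\sum_{j\in[N]}\lambda_i\lambda_j\one_{\{c_i\ne c_j\}}. \]
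We use the notation $\Delta$ for other tuples of labels as well.

\begin{definition}
A \emph{realization} of a game at time $t$, with \emph{unit} $\eta\in(0,1]$ and \emph{slack} $\delta$, consists of measures $(\kappa_c)_{c\in\Cc}$ and $(\nu_w)_{w\in\Bc}$ in $\Pf(\Zc_t)$ such that:
\begin{enumerate}[label={\rm(R\arabic*)}]
\item $\Wc^2(\kappa_c,\nu_w)\le(1+\delta)\eta$ whenever $\acc(c,w)=1$;
\item for all $N$, $\lambda_{1:N}$, $c_{1:N}$ and $J\subseteq[N]$,
\[ V_\lambda(\kappa_{c_1},\dots,\kappa_{c_N})\ge2\eta\,\big(1-2\val(J)\big)\,\Delta_c(J). \]
\end{enumerate}
Its \emph{size} is a common upper bound for $|\Cc|$, for the number of nodes and the absolute values of the coordinates of each $\kappa_c$, and for a common denominator of $\eta$ and of all these coordinates and transition probabilities.
\end{definition}

Thus the cost is at most about $\eta$ if one witness accepts all claims, and at least about $2\eta$ if every witness accepts only a few. Allowing all subsets $J$ in (R2) is what makes the induction work. In the three lemmata below, the measures $\kappa_c$ and the unit are computed in time polynomial in the size. The measures $\nu_w$ are never computed.

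\begin{lemma}[Last period]\label{lem:last}
Suppose that $\acc$ takes values in $\{0,1\}$. For every $\delta>0$, the game has a realization at time $T$ with slack $\delta$ and size polynomial in $|\Cc||\Bc|$.
\end{lemma}

\begin{proof}
Number the claims and the witnesses by consecutive integers starting from $1$. Consider the following connected subsets of $\R^3$:
\begin{align*}
P_w&\coloneqq\{(5w,s,0)\mid5\le s\le5|\Cc|\},\\
O_c&\coloneqq\{(s,5c,5)\mid5\le s\le5|\Bc|\}\cup\bigcup_{w:\,\acc(c,w)=1}\{(5w,5c,s)\mid1\le s\le5\}.
\end{align*}
The distance between $O_c$ and $P_w$ is $1$ if $\acc(c,w)=1$. Any other two of these sets are at distance at least $5$. Let $L\coloneqq\lceil5(|\Cc|+|\Bc|)/\delta\rceil$, and let $\Xi$ be the set of their points in $L^{-1}\Z^3$. Put $\eta\coloneqq1/(|\Xi|+1)$ and
\[ \kappa_c\coloneqq\eta\Big(\sum_{x\in\Xi}\delta_x+\delta_{(5,5c,5)}\Big),\qquad\nu_w\coloneqq\eta\Big(\sum_{x\in\Xi}\delta_x+\delta_{(5w,5,0)}\Big). \]
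If $\acc(c,w)=1$, the two extra atoms are joined by one jump of length $1$ and at most $5(|\Cc|+|\Bc|)L$ steps of length $1/L$ in $\Xi$. So Lemma~\ref{lem:chain} gives (R1).

\medskip For (R2), we may assume that $s\coloneqq\val(J)<1/2$. Put $a\coloneqq1-2s$. For $i\in J$, let $\varphi_i$ equal $2a$ on $O_{c_i}$, $a$ on every $P_w$ with $\acc(c_i,w)=1$, and $0$ elsewhere. For $i\notin J$, let $\varphi_i\coloneqq0$. We claim that
\begin{equation}\label{eq:pointwise}
V_\lambda(x_{1:N})\ge\sum_{i,j}\lambda_i\lambda_j\big(\varphi_i(x_i)-\varphi_i(x_j)\big),\qquad x_1,\dots,x_N\in\Xi.
\end{equation}
Under any coupling of the measures $\kappa_{c_i}$, the contributions of the common background cancel. The right-hand side then has expectation $2a\eta\Delta_c(J)$. Hence \eqref{eq:pointwise} and \eqref{eq:mot} imply (R2).

To prove \eqref{eq:pointwise}, let $\bar x\coloneqq\sum_i\lambda_ix_i$, $I\coloneqq\{i\mid|x_i-\bar x|\le2\}$ and $\sigma\coloneqq1-\lambda(I)$. The indices outside $I$ contribute at least $4\sigma$ to $V_\lambda(x_{1:N})=\sum_i\lambda_i|x_i-\bar x|^2$. The pairs outside $I\times I$ contribute at most $4\sigma$ to the right-hand side.

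It remains to compare the contributions of $I$ and $I\times I$. If the points $x_i$, $i\in I$, all lie in one of our sets, the latter contribution vanishes. Otherwise, as their mutual distances are below $5$, they lie in $O_c\cup P_w$ for one pair with $\acc(c,w)=1$. Let $p\le p'$ be the weights of the two groups, in either order. Let $\psi_i$ be the difference between the values of $\varphi_i$ on $O_c$ and on $P_w$. Then $|\psi_i|=a$ if $i\in J$ and $\acc(c_i,w)=1$, and $\psi_i=0$ otherwise. So $\psi_i\neq0$ only on a set of weight at most $s$. If $p=0$ there is nothing to prove. If $p>0$, the contribution of $I\times I$ is at most
\[ a(pp'+ps)\le a\,pp'\Big(1+\frac{2s}{p+p'}\Big)\le a(1+2s)\frac{pp'}{p+p'}\le\frac{pp'}{p+p'}. \]
On the other hand, since the two groups are at distance at least $1$,
\[ \sum_{i\in I}\lambda_i|x_i-\bar x|^2\ge\frac1{2\lambda(I)}\sum_{i,j\in I}\lambda_i\lambda_j|x_i-x_j|^2\ge\frac{pp'}{p+p'}. \qedhere\]
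\end{proof}

The next lemma adds a random question to the game. It does not use up a period.

\begin{lemma}[Random question]\label{lem:question}
Suppose that $(\Cc\times Q,\Bc,\acc')$ has a realization at time $t$. Then the game with claims $\Cc$, witnesses $\Bc^Q$ and
\[ \acc(c,w)\coloneqq\frac1{|Q|}\sum_{q\in Q}\acc'\big((c,q),w_q\big) \]
has a realization at time $t$ with the same unit and slack, and polynomially larger size.
\end{lemma}

\begin{proof}
Write $\kappa'_{c,q}$ and $\nu'_w$ for the given measures, and identify $Q$ with $[|Q|]$. Let $0\in\Zc_t$ be the zero process. Take a polynomially bounded integer $\rho\ge1$ such that $D(v,0)\le\rho$ for all atoms $v$ of all $\kappa'_{c,q}$. Let $\Theta_q:\Zc_t\to\Zc_t$ translate the position at time $t$ by $(7\rho q,0,0)$. Set
\[ \kappa_c\coloneqq\frac1{|Q|}\sum_q(\Theta_q)_\#\kappa'_{c,q},\qquad\nu_w\coloneqq\frac1{|Q|}\sum_q(\Theta_q)_\#\nu'_{w_q}. \]
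Coupling the summands with the same $q$ gives (R1). The new value of $\val(J)$ is the average over $q$ of the old values for the claims $(c_i,q)$, and $\Delta_c(J)$ does not depend on $q$. So (R2) follows once we show that
\begin{equation}\label{eq:blocks}
V_\lambda(\kappa_{c_1},\dots,\kappa_{c_N})\ge\frac1{|Q|}\sum_qV_\lambda(\kappa'_{c_1,q},\dots,\kappa'_{c_N,q}).
\end{equation}

Write an optimal coupling for the left-hand side as the law of $(\Theta_{q_i}v_i)_{i\in[N]}$. Here each $q_i$ is uniform on $Q$, and $v_i$ has law $\kappa'_{c_i,q}$ given $q_i=q$. If $q_i\ne q_j$, the translations increase the squared distance of the two positions by at least $7\rho(7\rho-4\rho)=21\rho^2$. By \eqref{eq:var}, the left-hand side of \eqref{eq:blocks} is therefore at least
\begin{equation}\label{eq:blocks2}
\E\Big[V_\lambda(v_{1:N})+9\rho^2\sum_{i,j}\lambda_i\lambda_j\one_{\{q_i\ne q_j\}}\Big].
\end{equation}
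Let $y$ be a barycenter of $v_{1:N}$. Since $V_\lambda(v_{1:N})\le\rho^2$, some $v_i$ is within distance $\rho$ of $y$, and so $D(y,0)\le2\rho$. Choose an index $\iota$ with law $\lambda$, independently of everything else. Then $q_\iota$ is uniform. Let $\mu_q$ be the law of $y$ given $q_\iota=q$.

Restrict the law of $(v_i,y)$ to the event $\{q_i=q_\iota=q\}$ and multiply it by $|Q|$. The marginals of this measure are dominated by $\kappa'_{c_i,q}$ and $\mu_q$. It can be completed to a coupling at a cost of at most $9\rho^2$ per unit of missing mass. Hence
\[ \frac1{|Q|}\sum_q\Wc^2(\kappa'_{c_i,q},\mu_q)\le\E\big[D^2(v_i,y)\big]+9\rho^2\,\P(q_i\ne q_\iota). \]
Summing with the weights $\lambda_i$ shows that the right-hand side of \eqref{eq:blocks} is at most \eqref{eq:blocks2}.
\end{proof}

The last lemma uses one period to let the coupling choose among several claims.

\begin{lemma}[Free choice]\label{lem:choice}
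Suppose that $(\Cc',\Bc,\acc')$ has a realization at time $t+1$ with slack $\delta$, where $1\le t<T$. Let $\mathrm{pr}:\Cc'\to\Cc$ be surjective. Then the game with claims $\Cc$, witnesses $\Bc$ and
\[ \acc(c,w)\coloneqq\max\{\acc'(c',w)\mid\mathrm{pr}(c')=c\} \]
has a realization at time $t$ with slack $2\delta$ and polynomially larger size.
\end{lemma}

\begin{proof}
Write $\kappa'_{c'}$, $\nu'_w$ and $\eta'$ for the given realization. For $r\in[0,1]$, let $r\kappa'_{c'}$ be obtained by multiplying all present and future positions by $r$. Let $M$ be a polynomially bounded integer which dominates the second moments of all these processes. The identity coupling gives $\Wc^2(r\kappa'_{c'},\tilde r\kappa'_{c'})\le M(r-\tilde r)^2$. Put $L\coloneqq\lceil(4|\Cc|+4+M)/(\delta\eta')\rceil$.

\medskip\noindent\emph{Step 1: construction.} Identify $\Cc$ with $[|\Cc|]$. Let $\gamma_c$ be the polygonal path in $\R^3$ from the origin via $(4c,0,0)$ to $g_c\coloneqq(4c,4,0)$. To each $c'$ with $\mathrm{pr}(c')=c$ we associate a chain in $\Zc_t$. It first visits the points $(x,\kappa'_{c'})$, where $x$ runs along $\gamma_c$ in steps of length $1/L$. It then visits the points $(g_c,r\kappa'_{c'})$ for $r=1-1/L,\dots,1/L,0$. Its last point $o_c$ depends only on $c$. The squared steps of the chain sum to at most $\delta\eta'$.

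Let $\Xi$ be the formal disjoint union of all chains, in which the copies of each $o_c$ are identified. Every element of $\Xi$ has a \emph{tag} $c\in\Cc$. We call an element with tag $c$ \emph{remote} if its position is $g_c$. Two properties will be used.
\begin{enumerate}[label=(\alph*)]
\item The position of a remote element is at distance at least $4$ from the position of every element with a different tag.
\item A non-remote element with tag $c$ has transition measure $\kappa'_{c'}$ for some $c'$ with $\mathrm{pr}(c')=c$.
\end{enumerate}
Put $\eta_*\coloneqq1/(|\Xi|+1)$, $\eta\coloneqq\eta_*\eta'$ and
\[ \kappa_c\coloneqq\eta_*\Big(\sum_{\xi\in\Xi}\delta_\xi+\delta_{o_c}\Big),\qquad\nu_w\coloneqq\eta_*\Big(\sum_{\xi\in\Xi}\delta_\xi+\delta_{(0,\nu'_w)}\Big). \]
If $\acc(c,w)=1$, choose $c'$ with $\mathrm{pr}(c')=c$ and $\acc'(c',w)=1$. Follow its chain backwards from $o_c$ to $(0,\kappa'_{c'})$, and then jump to $(0,\nu'_w)$. Lemma~\ref{lem:chain} gives $\Wc^2(\kappa_c,\nu_w)\le(1+2\delta)\eta$, which is (R1).

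\medskip\noindent\emph{Step 2: a pointwise inequality.} Fix $\lambda$, $c_{1:N}$ and $J$ with $s\coloneqq\val(J)<1/2$, and put $a\coloneqq2\eta'(1-2s)$. Let $\xi_1,\dots,\xi_N\in\Xi$ have tags $\tau_1,\dots,\tau_N$, and let $J'\coloneqq\{i\in J\mid\tau_i=c_i\}$. We claim that
\begin{equation}\label{eq:choice}
V_\lambda(\xi_{1:N})\ge a\,\Delta_\tau(J').
\end{equation}
Let $U$ be the set of $i$ for which $\xi_i$ is remote. Put $I\coloneqq[N]\setminus U$, $\sigma\coloneqq\lambda(U)$ and
\[ \Delta'\coloneqq\sum_{i\in J'\cap I}\sum_{j\in I}\lambda_i\lambda_j\one_{\{\tau_i\ne\tau_j\}}. \]
Then
\begin{equation}\label{eq:delete}
\Delta'\ge\Delta_\tau(J')-2\Delta_\tau(U),\qquad\sigma\Delta'\le2\Delta_\tau(U).
\end{equation}
The first bound counts the omitted pairs. The second follows by summing $\one_{\{\tau_i\ne\tau_j\}}\le\one_{\{\tau_l\ne\tau_i\}}+\one_{\{\tau_l\ne\tau_j\}}$ with the weights $\lambda_l\lambda_i\lambda_j$, over $l\in U$ and all $i,j$.

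By (a) and \eqref{eq:var}, the positions contribute at least $8\Delta_\tau(U)$ to $V_\lambda(\xi_{1:N})$. Let $V'$ be the contribution of the transition measures. We show that
\begin{equation}\label{eq:future}
V'\ge2\eta'(1-2s-\sigma)\Delta'.
\end{equation}
We may assume that $1-2s-\sigma>0$. Discard the indices in $U$, and give the others the weights $\lambda_i/(1-\sigma)$. By (b), they carry claims $c'_i\in\Cc'$ with $\mathrm{pr}(c'_i)=\tau_i$. In particular, different tags imply different claims. For $i\in J'\cap I$ we have $\acc'(c'_i,\cdot)\le\acc(c_i,\cdot)$, so the value of $J'\cap I$ is at most $s/(1-\sigma)$. Property (R2) of the given realization yields
\[ V'\ge(1-\sigma)\,2\eta'\Big(1-\frac{2s}{1-\sigma}\Big)\frac{\Delta'}{(1-\sigma)^2}, \]
which implies \eqref{eq:future}. By \eqref{eq:delete} and \eqref{eq:future}, we have $V'\ge a\Delta_\tau(J')-8\eta'\Delta_\tau(U)$. Since $\eta'\le1$, the positions make up for the last term. This proves \eqref{eq:choice}.

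\medskip\noindent\emph{Step 3: integration.} We have
\[ \Delta_\tau(J')\ge\sum_{i\in J}\sum_{j\in[N]}\lambda_i\lambda_j\big(\one_{\{\tau_i=c_i\}}-\one_{\{\tau_j=c_i\}}\big), \]
because the terms with $i\in J'$ agree and the others are non-positive. Every coupling of $\kappa_{c_1},\dots,\kappa_{c_N}$ lifts to a coupling of the corresponding measures on the formal set $\Xi$. Under such a coupling, the bracket has expectation $\eta_*\one_{\{c_i\ne c_j\}}$. Thus \eqref{eq:choice} and \eqref{eq:mot} give (R2).
\end{proof}

\subsection{Encoding constraint systems}

We now encode $\ell^T$ variables in trees of size exponential in $\ell$ only. Let $\K$ be the field with a prime number $f$ of elements. A \emph{constraint} is a triple $(z,z',R)$ with $z,z'\in[\ell]^T$ and $\emptyset\ne R\subseteq\K^2$. If $z=z'$, we require $R$ to lie in the diagonal. An \emph{assignment} $w:[\ell]^T\to\K$ satisfies the constraint if $(w(z),w(z'))\in R$. For $N$ constraints with weights $\lambda$, let $\sat(\lambda)$ be the largest weight satisfied by one assignment.

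\begin{proposition}\label{prop:encoding}
Let $T\ge1$ and $\delta\in(0,1)$. There is $\Lambda=\Lambda(T,\delta)\ge1$ such that the following holds for every prime $f\ge\Lambda$. Given $\ell$ and $N$ constraints, one can compute trees $\X^1,\dots,\X^N$ in $\R^3$ and a number $\eta>0$ such that, for all weights $\lambda$,
\begin{enumerate}[label=(\roman*)]
\item $\Bbc(\lambda)\le(1+\delta)\eta$ if $\sat(\lambda)=1$;
\item $\Bbc(\lambda)\ge2\eta\big(1-2\delta-2\Lambda^2\sat(\lambda)\big)\big(1-\sum_i\lambda_i^2\big)$.
\end{enumerate}
The size and the running time are at most $(N2^\ell)^{C}$, where $C$ depends only on $T$, $\delta$ and $f$.
\end{proposition}

\begin{proof}
\emph{Step 1: the game.} Let $Q\coloneqq\K^\ell$, and write $a[j]$ for the coordinates of $a\in\K^\ell$. A player holding the constraint $(z,z',R)$ gives $T$ answers $(a_t,a'_t)\in\K^\ell\times\K^\ell$. The first one must satisfy $(a_1[z_1],a'_1[z'_1])\in R$. In round $t\ge2$, the player first sees an independent uniform question $q_t\in Q$, and must then answer so that
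\begin{equation}\label{eq:consistent}
a_t[z_t]=\langle a_{t-1},q_t\rangle,\qquad a'_t[z'_t]=\langle a'_{t-1},q_t\rangle.
\end{equation}
An admissible answer always exists. A witness is an arbitrary table $\mathsf w:Q^{T-1}\to\K^\ell\times\K^\ell$. The player wins if $(a_T,a'_T)=\mathsf w(q_{2:T})$. Let $\acc(i,\mathsf w)$ be the best winning probability of a player who holds constraint $i$ and knows $\mathsf w$.

Let $\Dc_t$ and $\Cc_t$ be the sets of admissible histories just before and just after the $t$-th answer. Histories include the index $i$. Thus $\Dc_1=[N]$ and $\Dc_{t+1}=\Cc_t\times Q$, and all these sets have at most $Nf^{3T\ell}$ elements.

Apply Lemma~\ref{lem:last}, with slack $2^{-T}\delta$, to the claims $\Dc_T$. The witnesses are the possible last answers, and acceptance means admissibility. Then, for $t=T-1,\dots,1$, apply Lemma~\ref{lem:question}, followed by Lemma~\ref{lem:choice} for the projection $\Cc_t\to\Dc_t$. This alternation of averages and maxima is the backward induction for the player's problem. We obtain a realization of our game in $\Pf(\Zc_1)=\Zc_0$, with slack at most $\delta$. Let $\X^i\coloneqq\kappa_i$. Each of the $2T-1$ steps increases the size polynomially, which gives the bounds on size and time.

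\medskip\noindent\emph{Step 2: proof of {\rm(i)}.} Let $w_1$ be an assignment which satisfies all constraints of positive weight. Given the questions, define
\[ w_t(z_{t:T})\coloneqq\sum_{j=1}^\ell q_t[j]\,w_{t-1}(j,z_{t:T}),\qquad t=2,\dots,T. \]
The answers $a_t\coloneqq w_t(\cdot,z_{t+1:T})$ and $a'_t\coloneqq w_t(\cdot,z'_{t+1:T})$ are admissible. The last answer is $(w_T,w_T)$, which depends on $q_{2:T}$ but not on the constraint. So one table accepts all constraints of positive weight with probability one, and (R1) gives (i).

\medskip\noindent\emph{Step 3: proof of {\rm(ii)}.} Put $\gamma\coloneqq\delta/T$, $\Lambda_t\coloneqq2(2/\gamma^2)^{T-t}$ and $\Lambda\coloneqq\Lambda_1$. Fix a table $\mathsf w$. We define lists $\Lc_t(q_{2:t};z_{t:T})\subseteq\K$ backwards in time. Let $\Lc_T(q_{2:T};z_T)$ consist of the $z_T$-th coordinates of the two components of $\mathsf w(q_{2:T})$. For $t<T$, let $\Lc_t(q_{2:t};z_{t:T})$ consist of the values $a[z_t]$ of all vectors $a\in\K^\ell$ with
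\begin{equation}\label{eq:list}
\P_q\big(\langle a,q\rangle\in\Lc_{t+1}(q_{2:t},q;z_{t+1:T})\big)\ge\gamma.
\end{equation}

We show by induction that $|\Lc_t|\le\Lambda_t$. Suppose that $M\ge1$ vectors satisfy \eqref{eq:list}. Let $M(q)$ be the number of them for which the event in \eqref{eq:list} occurs, so that $\E M(q)\ge\gamma M$. By the Cauchy--Schwarz inequality, at least $M(q)^2/\Lambda_{t+1}$ ordered pairs of these vectors have equal inner products with $q$. Two distinct vectors do so with probability $1/f$. Therefore
\[ M+\frac{M^2}f\ge\frac{\gamma^2M^2}{\Lambda_{t+1}}=\frac{2M^2}{\Lambda_t}. \]
Since $f\ge\Lambda_t$, this gives $M\le\Lambda_t$.

Call a constraint $(z,z',R)$ \emph{listed} if $R$ meets $\Lc_1(z)\times\Lc_1(z')$. If it is not listed, then one of the first answers is off its list, say $a_1[z_1]\notin\Lc_1(z)$. Whenever $a_t[z_t]\notin\Lc_t$, the vector $a_t$ violates \eqref{eq:list}. By \eqref{eq:consistent}, the conditional probability that $a_{t+1}[z_{t+1}]\in\Lc_{t+1}$ is then less than $\gamma$. A win requires $a_T[z_T]\in\Lc_T$. So a constraint which is not listed is accepted with probability at most $T\gamma=\delta$.

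Now choose the values of an assignment independently and uniformly from the lists $\Lc_1(z)$, and arbitrarily if a list is empty. Each listed constraint is satisfied with probability at least $\Lambda^{-2}$. Hence the listed constraints have weight at most $\Lambda^2\sat(\lambda)$. We conclude that $\val([N])\le\delta+\Lambda^2\sat(\lambda)$, and (R2) with $J=[N]$ gives (ii).
\end{proof}

\subsection{Proofs of the lower bounds}\label{sec:proofs}

It suffices to treat $d=3$. Larger dimensions are obtained by appending zeros. For $d=1$, Lemma~\ref{lem:scalar} spends one extra period and preserves both bounds of Proposition~\ref{prop:encoding}, up to a common factor and an arbitrarily small error. Fix $\delta\in(0,1/6)$ so small that
\begin{equation}\label{eq:gap}
\alpha(1+\delta)<2(1-6\delta)(1-\delta),
\end{equation}
and let $\Lambda$ be as in Proposition~\ref{prop:encoding}.

\begin{proof}[Proof of Theorem~\ref{thm:samples}]
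Fix a prime $f\ge\Lambda^2/\delta$. Apply Proposition~\ref{prop:encoding} to the $N=f\ell^T$ constraints `$w(z)=v$', that is, $(z,z,\{(v,v)\})$ with $z\in[\ell]^T$ and $v\in\K$. For large $b$, we can choose $\ell$ proportional to $\log b$ such that all trees have branching number at most $b$ and $\ell^{-T}\le\delta$.

Let $w$ be a uniformly random assignment. Let $\lambda^w$ be uniform on the $\ell^T$ constraints which $w$ satisfies. Then $\Bbc(\lambda^w)\le(1+\delta)\eta$ for every $w$. Suppose that a $(k,\alpha)$-rule with $k\le\delta\Lambda^{-2}\ell^T$ is applied to a sample from $\lambda^w$, and let $\hat\Y$ be its output.

Condition on the sampled constraints and on the internal randomness of the rule. The values of $w$ at unsampled points remain uniform. Thus the conditional expectation $\bar\lambda$ of $\lambda^w$ satisfies
\[ \sat(\bar\lambda)\le k\ell^{-T}+1/f\le2\delta\Lambda^{-2},\qquad\sum_i\bar\lambda_i^2\le\ell^{-T}\le\delta. \]
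The cost is linear in the weights, so
\[ \alpha(1+\delta)\eta\ge\E\sum_i\lambda_i^w\AW^2(\X^i,\hat\Y)=\E\sum_i\bar\lambda_i\AW^2(\X^i,\hat\Y)\ge\E\,\Bbc(\bar\lambda)\ge2\eta(1-6\delta)(1-\delta). \]
This contradicts \eqref{eq:gap}. Hence $k>\delta\Lambda^{-2}\ell^T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
We use the following theorem of Moshkovitz and Raz \cite{MR}. For every constant $s>0$, there are a finite alphabet $\Sigma$ and a polynomial-time reduction from 3SAT with $m$ clauses to systems of $N=m^{1+o(1)}$ constraints, each involving two distinct variables with values in $\Sigma$. If the formula is satisfiable, so is the system. Otherwise, no assignment satisfies more than a fraction $s$ of the constraints.

Take $s\coloneqq\delta\Lambda^{-2}$ and a prime $f\ge\max\{\Lambda,|\Sigma|\}$, and regard $\Sigma$ as a subset of $\K$. We may assume that each constraint can be satisfied on its own, since otherwise the formula is unsatisfiable. By duplicating the constraints, we may also assume that $N\ge1/\delta$. Index the variables by points of $[\ell]^T$, where $\ell\coloneqq\lceil(2N)^{1/T}\rceil$.

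Proposition~\ref{prop:encoding}, with equal weights, produces an instance of length $n\le2^{O(\ell)}$ in time $2^{O(\ell)}$. Its value is at most $(1+\delta)\eta$ if the formula is satisfiable, and at least $2\eta(1-4\delta)(1-\delta)$ otherwise. By \eqref{eq:gap}, an $\alpha$-estimate distinguishes the two cases. An algorithm as in the statement would therefore decide 3SAT in time
\[ 2^{O(\ell)}+2^{O((\log n)^{T-\beta})}\le2^{m^{1-\beta/T+o(1)}}, \]
where we used $T\ge2$. This contradicts ETH.
\end{proof}

\section{Causal barycenters and dynamic matching}\label{sec:causal}

For $\nu\in\Pc((\R^d)^T)$, let $\Y^\nu$ be the canonical process with law $\nu$ and its own filtration. By \cite[Remark 5.3]{AKP}, it suffices to minimize over such processes in $B^{\rm c}(\lambda)$. Fix an integer $k\ge1$. Let $S_t$ be the set of all means of $k$ positions of nodes of depth $t$ of the input trees, with repetitions allowed, and put $S\coloneqq S_1\times\dots\times S_T$.

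\begin{theorem}\label{thm:causal}
We have
\begin{equation}\label{eq:causal}
\min_{\nu\in\Pc(S)}\sum_{i=1}^N\lambda_i\CW^2(\X^i,\Y^\nu)\le\Big(1+\frac1k\Big)B^{\rm c}(\lambda),
\end{equation}
and a minimizer on the left-hand side can be computed in time $n^{O(kT)}$.
\end{theorem}

\begin{proof}
Take a square-integrable canonical process $Y$ and causal couplings $\pi^i$ from $\X^i$ to $Y$. Put
\[ m_t(y_{1:t})\coloneqq\sum_i\lambda_i\,{\rm Law}_{\pi^i}(X^i_t\mid Y_{1:t}=y_{1:t}). \]
Given $Y$, and independently of everything else, let $Y'_t$ be the mean of $k$ independent samples from $m_t(Y_{1:t})$. We use independent samples for different $t$. Then $Y'$ takes values in $S$, and its law is the same under the extension of each $\pi^i$.

The conditional law of $Y'_{1:t}$ given $\X^i$ and $Y$ depends only on $Y_{1:t}$. By causality, the conditional law of $Y_{1:t}$ given $\Fc^{\X^i}_T$ is $\Fc^{\X^i}_t$-measurable. Hence the same holds for $Y'_{1:t}$, and the coupling from $\X^i$ to $Y'$ is causal. Moreover, $X^i_t$ and $Y'_t$ are independent given $Y_{1:t}$. Applying \eqref{eq:mean} conditionally on $Y_{1:t}$ gives
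\[ \sum_i\lambda_i\E|X^i_t-Y'_t|^2\le\Big(1+\frac1k\Big)\sum_i\lambda_i\E|X^i_t-Y_t|^2. \]
Summing over $t$ and taking the infimum proves \eqref{eq:causal}.

The law $\P^i$ of the scenario $\omega$ of $\X^i$ is fixed. Causality of a plan $\pi^i$ is therefore the linear condition $\pi^i(\omega,y_{1:t})=\P^i(\omega\mid\omega_{1:t})\,\pi^i(\omega_{1:t},y_{1:t})$ for all $t$. As $|S|\le n^{kT}$, the left-hand side of \eqref{eq:causal} is a linear program of size $n^{O(kT)}$.
\end{proof}

In the matching model of \cite[Section 6]{AKP}, the processes $\X^i$ describe the types in $N$ groups, one of which consists of the principals. Let the cost of performing the tasks $y$ in group $i$ be $c^i(x,y)\coloneqq\lambda_i\sum_t|x_t-y_t|^2$. An \emph{equilibrium} on the task space $S$ consists of wages $w^i:S\to\R$ with $\sum_iw^i=0$, and of causal plans $\pi^i$ with a common task distribution. Each $\pi^i$ must minimize $\int(c^i-w^i)\,\mathrm d\pi$ among all causal plans $\pi$ from $\X^i$ to $S$, whatever their second marginal.

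\begin{corollary}
An equilibrium on $S$ can be computed in time $n^{O(kT)}$. Its total cost is at most $1+1/k$ times the least total cost achievable with arbitrary tasks in $\R^d$.
\end{corollary}

\begin{proof}
In the linear program above, treat $\nu\in\R^S$ as a free variable. Let $w^i$ be optimal multipliers for the constraint that $\pi^i$ has second marginal $\nu$. The Lagrangian is $\sum_i\int(c^i-w^i)\,\mathrm d\pi^i+\int\sum_iw^i\,\mathrm d\nu$. An optimal solution minimizes it over $\nu$ and over all causal plans. The first condition gives $\sum_iw^i=0$, and the second gives the optimality of each $\pi^i$. The bound on the cost is \eqref{eq:causal}.
\end{proof}

\appendix
\section{Appendix}

The first lemma is the elementary mechanism behind the construction in \cite{ANN}.

\begin{lemma}\label{lem:chain}
Let $\Xi$ be a finite family of points of a metric space, and let $\eta\coloneqq1/(|\Xi|+1)$. Let $x_0,\dots,x_r$ be points such that $x_1,\dots,x_{r-1}$ are distinct members of $\Xi$. Then
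\[ \Wc^2\Big(\eta\sum_{x\in\Xi}\delta_x+\eta\delta_{x_0},\ \eta\sum_{x\in\Xi}\delta_x+\eta\delta_{x_r}\Big)\le\eta\sum_{j=1}^rD^2(x_{j-1},x_j). \]
\end{lemma}

\begin{proof}
Move the mass $\eta$ from $x_{j-1}$ to $x_j$ for every $j\in[r]$, and leave the rest in place.
\end{proof}

\begin{lemma}\label{lem:scalar}
Let $\X^1,\dots,\X^N$ be rational scenario trees with $T$ periods in $\R^3$ and branching number at most $b$, and let $\zeta>0$ be rational. One can construct in polynomial time real-valued trees $\tilde\X^1,\dots,\tilde\X^N$ with $T+1$ periods and branching number at most $\max\{b,6T\}$, with the following properties. Each $\tilde\X^i$ is a Markov martingale which generates its own filtration. For all weights $\lambda$,
\[ \Big|V_\lambda(\tilde\X^{1:N})^{1/2}-\big(V_\lambda(\X^{1:N})/(3T)\big)^{1/2}\Big|\le\zeta. \]
\end{lemma}

\begin{proof}
Let $K$ be an integer larger than twice the absolute value of every coordinate. Define $\hat\X^i$ on the tree of $\X^i$ by $\hat X^i_t\coloneqq0$ for $t\le T$. Below a leaf with path $x\in\R^{3T}$, attach $6T$ equally likely children with values $\pm(Kj+x_j)$, $j\in[3T]$. This process is a martingale.

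Given leaves with paths $x^1,\dots,x^N$, the comonotone coupling of the last step is optimal for every pair, and hence for the cost \eqref{eq:var}. It uses the same sign and the same $j$ for all processes. Its cost is $V_\lambda(x^{1:N})/(3T)$. The multicausal couplings of the first $T$ periods are unchanged. Dynamic programming therefore gives $V_\lambda(\hat\X^{1:N})=V_\lambda(\X^{1:N})/(3T)$.

Let $b'\coloneqq\max\{b,6T\}$, and let $r_t\in[b']$ be the rank of the current node among its siblings. For small $\theta>0$, set
\[ \tilde X^i_t\coloneqq\hat X^i_t+\sum_{s\le t}\theta^s\big(r_s-\E[r_s\mid\Fc_{s-1}]\big). \]
This is again a martingale, and the perturbation is bounded by $2b'\theta$. Consider two nodes of equal depth whose histories separate at time $s$. Their perturbations differ by at least $\theta^s-4b'\theta^{s+1}$, which is positive for small $\theta$. Choose $\theta$, of polynomial bit length, so small that in addition $4b'\theta$ is less than every non-zero difference of values of $\hat X^i$, and $2b'\theta\sqrt{T+1}\le\zeta$.

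Then $\tilde X^i_t$ determines the node at time $t$. So $\tilde X^i$ is Markov and generates the filtration of the tree. The identity coupling gives $\AW(\tilde\X^i,\hat\X^i)\le\zeta$, and Minkowski's inequality completes the proof.
\end{proof}

\end{document}
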